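\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\co}{{\cal O}}
\newcommand{\cf}{{\cal F}}
\newcommand{\ce}{{\cal E}}
\newcommand{\cm}{{\cal M}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact large-$N$ line shapes for transition matrix elements from weak to strong coupling in interacting particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $m$ fermions in $N$ orbitals, with a mean field and a random two-body interaction of strength $\lambda$, one-body transition strengths have been described by bivariate Gaussian, $t$ and $q$-normal forms, chosen by fitting or from low moments. Here their dependence on the energy transfer is derived rigorously and without free parameters, at finite filling and in the bulk of the spectrum. For Poisson single particle levels of unit mean spacing there are three regimes. For $\lambda\ll N^{-3/2}$ the averaged line shape is Gaussian. For $N^{-3/2}\sqrt{\log N}\ll\lambda\ll N^{-1/2}$ it is Breit-Wigner with an explicit width, and this holds for almost every individual eigenstate. For $\lambda\gtrsim N^{-1/2}$ it solves a self-consistent equation and is neither Gaussian nor a $t$-distribution. Thus the two exponents that bound the Breit-Wigner regime are sharp.
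\end{abstract}

\maketitle

Nuclei, atoms and quantum dots are finite fermion systems in which a mean field $h(1)$ competes with a residual two-body interaction $V(2)$. Their statistical properties are modelled by EGOE(1+2), the embedded Gaussian orthogonal ensemble with $H=h(1)+\lambda V(2)$ \cite{Ko}. Take $m$ fermions in $N$ orbitals of unit mean spacing. Level fluctuations are estimated to become chaotic at $\lambda_c\sim1/(m^2N)$ \cite{JS}, and the strength functions of the $h(1)$ basis states to pass from Breit-Wigner (BW) to Gaussian form at $\lambda_F\sim m^{-1/2}$ \cite{JV}. The range between these markers is known as the BW domain, and the range above $\lambda_F$ as the Gaussian domain.

For transition strengths, Flambaum et al \cite{Fl} gave a theory based on BW spreading, and Kota and Sahu \cite{KS} gave one based on the bivariate Gaussian of French et al \cite{Fr}. To join the two, Kota, Chavda and Sahu \cite{KCS} conjectured a bivariate $t$-distribution. For $\co=a^\dagger_\alpha a_\beta$ it leads to the smoothed strengths
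\begin{equation}\label{old}
|\av{E_f|\co|E_i}|^2\simeq\av{n_\beta(1-n_\alpha)}^{E_i}\;\overline{D(E_f)}\;\cf(E_f-E_i),
\end{equation}
where $\overline D$ is the mean spacing and the line shape $\cf$ is a Student $t$ density. Its index $\nu$ was fitted for $N=12$, $m=6$, and was expected to run from $1$ (BW) to $\infty$ (Gaussian) as $\lambda$ grows. The more recent bivariate $q$-normal form \cite{KV,KCV} rests on low order moments and has no BW limit. To our knowledge, $\cf$ has not been derived for the ensemble in either domain. In this paper we derive it, with an error bound that stays small even when the line is much narrower than the single particle spacing.

Several ingredients come from other work. Eq.~\eqref{sd} below is the melonic Schwinger-Dyson equation of Sachdev-Ye-Kitaev (SYK) models \cite{SY}. He \cite{He} proved that such an equation gives the SYK free energy at fixed coupling. Trees were used for quasiparticle decay by Altshuler et al \cite{AGKL}, and a BW line was found in tree models by Mirlin and Fyodorov \cite{MF}. Our operator basis is the one used at $N=\infty$ by Roberts et al \cite{RSS}; see \cite{Sw} for a related Hermite expansion. Gornyi et al \cite{GMPB} stressed the role of diagonal matrix elements at weak coupling. Golden rule decay was proved for a lattice Fermi gas by Madsen et al \cite{MNST}, for a small fraction of the decay time. A line shape requires all multiples of that time, and here the coupling must also be allowed to decrease as a power of $N$.

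Let $A_p^\dagger=a_i^\dagger a_j^\dagger$ for a pair $p=\{i<j\}$. The ensemble is
\begin{equation}
H=\sum_i\epsilon_in_i+\lambda\sum_Yv_Y\Psi_Y,\qquad
\Psi_{\{p,q\}}=A_p^\dagger A_q+A_q^\dagger A_p\ \ (p\ne q),\qquad
\Psi_{\{p,p\}}=\sqrt2\,A_p^\dagger A_p,
\end{equation}
with independent standard Gaussians $v_Y$. Their average is $\EE$, the normalized $m$-particle trace is $\av{\cdot}^m$, and $A(t)=e^{iHt}Ae^{-iHt}$. The filling $f=m/N$ stays in $[f_0,1-f_0]$ with $f_0>0$, and $N$ is large. Constants $C$ may depend on $f_0$, and $a\ll b$ means $a/b\to0$. We put
\[
J=\lambda N^{3/2},\qquad\Gamma_0=\lambda^2N^2,\qquad g^2=\lambda^2f(1-f),\qquad\sigma^2=g^2N(N-1)(N-2)/2.
\]
The levels $\epsilon_i$ lie in $[0,2N]$, and for some $\ell\in[1,N]$ every interval of length $\ell$ contains at most $10\ell$ of them. There are two main examples. {\it Regular levels} obey $|\epsilon_i-i|\le1$, as does the choice $\epsilon_i=i+1/i$ of \cite{KCS}; here $\ell=1$. {\it Poisson levels} are independent and uniform on $[0,N]$; by Chernoff's bound, $\ell=\log N$ works with probability tending to one.

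Let $X=(j;k,l)$ run over triples of distinct orbitals with $k<l$, and put $\omega_X=\epsilon_k+\epsilon_l-\epsilon_j$. We seek probability measures $\mu_i$ such that, for ${\rm Im}\,z>0$,
\begin{equation}\label{sd}
R_i(z)\equiv\int\frac{\mu_i(d\omega)}{z-\omega}=\frac1{z-\epsilon_i-\Sigma(z)},\qquad
\Sigma(z)=g^2\sum_X\int\frac{\mu_X(d\omega)}{z-\omega}.
\end{equation}
Here $\mu_X=\mu_k*\mu_l*\check\mu_j$, and $\check\mu$ is the reflection of $\mu$ about zero. Write $G_i(t)=\int e^{i\omega t}\mu_i(d\omega)$, $\Sigma_0(z)=g^2\sum_X(z-\omega_X)^{-1}$ and $|\Sigma|_\kappa=\sup_{{\rm Im}\,z=\kappa}|\Sigma(z)|$. An energy resolution $\kappa>0$ is called {\it admissible} if $|\Sigma_0|_\kappa\le c_0\kappa$, where $c_0$ is a small absolute constant fixed in the proof. The small parameter of the theory is
\begin{equation}\label{delta}
\delta=\lambda\sqrt{N\eta}/\kappa,\qquad\eta=\min(\ell+J+\kappa,\,4N).
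\end{equation}

{\bf Theorem 1.} {\it Eq.~\eqref{sd} has a unique solution. For $\co=a_\alpha^\dagger a_\beta$ with $\alpha\ne\beta$, every admissible $\kappa$ and all real $t,u$,}
\begin{equation}\label{main}
\EE\left|\av{\co^\dagger\co(t)e^{iuH}}^m-f(1-f)\,G_\alpha(t)G_\beta(-t)\,\av{e^{iuH}}^m\right|
\le C\left[e^{C\kappa|t|}\delta+|u|(N+J)+N^{-1}\right].
\end{equation}

The first trace in Eq.~\eqref{main} is the Fourier transform of the bivariate strength density in the variables $E_f-E_i$ and $E_i$. The spectral width of $H$ is of order $\sqrt N(N+J)$, so the term in $u$ is negligible when $E_i$ is resolved on that scale. Hence, whenever $\delta\to0$, Eq.~\eqref{old} holds in the bulk at resolution $\kappa$, with occupancy factor $f(1-f)$ and
\[
\cf=\mu_\alpha*\check\mu_\beta.
\]
To state the limiting shapes we need the smoothed version of $\Sigma_0$ and the golden rule widths,
\begin{equation}\label{gr}
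\Sigma_c(z)=\frac{g^2}2\int_{[0,N]^3}\frac{dx_1\,dx_2\,dx_3}{z-x_2-x_3+x_1},\qquad
\Gamma_i=\pi\lambda^2m(N-m)\left[\frac12+\frac{\epsilon_i}N\left(1-\frac{\epsilon_i}N\right)\right].
\end{equation}
Put $\theta_i=\Sigma_c(\epsilon_i+i0)$. Then $\Gamma_i=-2\,{\rm Im}\,\theta_i$ for $\epsilon_i\in[0,N]$.

{\bf Theorem 2.} {\it Let $N\to\infty$ with regular or Poisson levels. For Poisson levels, (b) and (c) hold in probability.}

(a) {\it For Poisson levels and $\lambda\ll N^{-3/2}$, the averaged line shape is Gaussian with variance $4\lambda^2m$. That is, with $\EE$ also averaging the levels, for $t=O(1/(\lambda\sqrt N))$ and $u=o(1/N)$,}
\begin{equation}\label{gauss}
\EE\left[e^{-i(\epsilon_\alpha-\epsilon_\beta)t}\av{\co^\dagger\co(t)e^{iuH}}^m\right]-f(1-f)\,e^{-2\lambda^2mt^2}\,\EE\av{e^{iuH}}^m\to0.
\end{equation}

(b) {\it Let $\lambda\ll N^{-1/2}$. Assume $\lambda\gg N^{-1}$ for regular levels and $\lambda\gg N^{-3/2}\sqrt{\log N}$ for Poisson levels. Then $\delta\to0$ for an admissible $\kappa$ of order $\Gamma_0$, and $\cf$ is BW with full width $\Gamma_\alpha+\Gamma_\beta$. That is, for $t=O(1/\Gamma_0)$,}
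\begin{equation}\label{bw}
G_\alpha(t)-\exp\left[i(\epsilon_\alpha+{\rm Re}\,\theta_\alpha)t-\Gamma_\alpha|t|/2\right]\to0,
\end{equation}
{\it and likewise for $\beta$. All but a vanishing fraction of the individual eigenstates have this line shape:}
\begin{equation}\label{eth}
\EE\,\binom Nm^{-1}\sum_E\left|\av{E|\co^\dagger\co(t)|E}-f(1-f)G_\alpha(t)G_\beta(-t)\right|^2\to0.
\end{equation}

(c) {\it Let $\lambda\ge cN^{-1/2}$ with $c>0$ fixed. Then $\delta=O(N^{-1/2})$ for an admissible $\kappa$ of order $\sigma$. The measure $\cf$ has variance $2\sigma^2$, bounded standardized moments of every order, and excess}
\begin{equation}\label{exc}
\gamma_2=\frac12+\frac{g^2}{4\sigma^4}\sum_X\left[(\omega_X-\epsilon_\alpha)^2+(\omega_X-\epsilon_\beta)^2\right]\ge\frac12.
\end{equation}
{\it No limit point of the standardized $\cf$ is Gaussian or a $t$-distribution.}

The proof of Theorem 1 has six steps. We solve Eq.~\eqref{sd}, realize its solution as a quantum motion on trees, and show that the trees stay small. We then map trees to operators, bound the resulting error, and deduce a Wick theorem.

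The first step is to solve Eq.~\eqref{sd}. Let $P_y(\omega)=y/[\pi(\omega^2+y^2)]$. Let ${\cal C}$ be the set of transforms $\Sigma(z)=\int\rho(d\omega)/(z-\omega)$ of finite positive measures with $|\Sigma|_\kappa\le\kappa/2$. Each $\Sigma\in{\cal C}$ defines probability measures $\mu_i$ by the first equation in \eqref{sd}. These define a new function $\cm\Sigma$ by the second, and $\cm0=\Sigma_0$. For $z=\omega+i\kappa$ we have $|z-\epsilon_i-\Sigma|\ge|z-\epsilon_i|/2$, and so
\begin{equation}\label{pois}
|R_i(z)|^2\le\frac{4\pi}\kappa P_\kappa(\omega-\epsilon_i),\qquad(P_\kappa*\mu_i)(\omega)=-\frac1\pi{\rm Im}\,R_i(z)\le6P_\kappa(\omega-\epsilon_i).
\end{equation}
Since $P_{3\kappa}=P_\kappa*P_\kappa*P_\kappa$ and $1/3\le P_\kappa/P_{3\kappa}\le3$, it follows that
\begin{equation}\label{sum}
g^2\sum_X(P_\kappa*\mu_X)(\omega)\le Cg^2\sum_XP_\kappa(\omega-\omega_X)\le C|\Sigma_0|_\kappa\le Cc_0\kappa,
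\end{equation}
with absolute constants. Only the second inequality in \eqref{pois} was used. The three factors of $\mu_X$ may therefore come from different families that obey it, including the point masses at $\epsilon_i$.

For two elements of ${\cal C}$, $R_i-R_i'=(\Sigma-\Sigma')R_iR_i'$. Changing the factors of $\mu_X$ one at a time and using Eqs.~\eqref{pois} and \eqref{sum}, we get, for small $c_0$,
\begin{equation}\label{contr}
|\cm\Sigma-\cm\Sigma'|_\kappa\le Cc_0|\Sigma-\Sigma'|_\kappa\le\tfrac12|\Sigma-\Sigma'|_\kappa.
\end{equation}
Thus $\cm$ maps ${\cal C}$ into itself. The iterates $\cm^r0$ come from measures of mass $\sigma^2$, so they converge in ${\cal C}$ to a solution, and the corresponding $\mu_i$ converge weakly. Every solution has $|\Sigma|_\kappa\le\sigma^2/\kappa$. Applying Eq.~\eqref{contr} with large $\kappa$ gives uniqueness.

The second step introduces the trees. A node carries an orbital label and a sign. A leaf $(i,\pm)$ can be split by any $X=(j;k,l)$ into the children $(k,\pm)$, $(l,\pm)$, $(j,\mp)$. Let $n$ denote the number of splittings in a tree. Take the trees with root $(i,+)$ and depth at most $r$ as an orthonormal basis, and let $e_i$ be the unsplit root. Define
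\[
\Lambda=\Lambda_0+g(S+S^\dagger),\qquad\phi_i(t)=e^{i\Lambda t}e_i.
\]
Here $\Lambda_0$ multiplies a tree by the sum of $\pm\epsilon$ over its leaves, and $S$ sums over all splittings of one leaf of depth less than $r$. Reversing the sign of the root replaces $\phi_i$ by $\phi_i^-=(-1)^n\phi_i^*$, which reflects the spectral measure.

Once the root is split by $X$, the three subtrees evolve independently with depth $r-1$. By the Schur complement formula and induction, the spectral measure of $e_i$ is the $\mu_i$ that belongs to $\cm^r0$. We keep $r$ finite for now and write $G_i$ for its Fourier transform. Duhamel's formula gives
\begin{equation}\label{rec}
\phi_i(t)=G_i(t)e_i+ig\bigoplus_X\int_0^tG_i(t-s)\,\phi_X(s)\,ds,\qquad\phi_X=\phi_k\otimes\phi_l\otimes\phi_j^-,
\end{equation}
where the factors of $\phi_X$ have depth $r-1$.

The third step bounds the size of the trees. For $T>0$ put $b=e^{-2T}$. We claim that, uniformly in $r$,
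\begin{equation}\label{size}
\av{\phi_i(t),(1+b)^n\phi_i(t)}\le2\qquad\text{for }|t|\le T/\kappa.
\end{equation}
As $\phi_i(-t)=\phi_i(t)^*$, we may take $t\ge0$. Order kernels on $[0,T/\kappa]^2$ by writing $A\preceq B$ if $B-A$ is positive semidefinite. By Schur's product theorem, inequalities between positive kernels can be multiplied pointwise. Let $\Theta(t,t')=e^{2\kappa\min(t,t')}$. We show by induction on $r$ that
\begin{equation}\label{ker}
\Delta_i(t,t')\equiv\av{\phi_i(t),[(1+b)^n-1]\phi_i(t')}\preceq b\,e^{i\epsilon_i(t'-t)}\,\Theta(t,t').
\end{equation}
The diagonal of Eq.~\eqref{ker} implies Eq.~\eqref{size}, and the case $r=0$ is trivial.

A kernel $h(\min(t,t'))$ is positive when $h$ is nonnegative and nondecreasing. Since $b\Theta\le1$, this gives $1\preceq\Theta$ and $(b\Theta)^p\preceq pb\Theta$ for $p=1,2,3$. Consider
\[
B(s,s')=g^2\sum_X\av{\phi_X(s),[(1+b)^{n+1}-1]\phi_X(s')}.
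\]
The weight $(1+b)^n$ factorizes over the three subtrees. Each subtree contributes $G(s'-s)+\Delta(s,s')$, conjugated for the hole. After subtracting the unweighted product, every term contains a factor $b$ or a factor $\Delta$. By the induction hypothesis each such term is $\preceq Cb\,\Theta\,g^2\sum_X\int e^{i\omega(s'-s)}\mu_X(d\omega)$, with some factors of $\mu_X$ replaced by point masses. Now $\Theta=e^{\kappa(s+s')}e^{-\kappa|s-s'|}$, and the last factor convolves $\mu_X$ with $P_\kappa$. So Eq.~\eqref{sum} and Plancherel's theorem give
\[
\iint w(s)^*B(s,s')w(s')\,ds\,ds'\le Cc_0b\kappa\int e^{2\kappa s}|w(s)|^2ds.
\]
By Eq.~\eqref{rec}, the quadratic form of $\Delta_i$ on a test function $\varphi$ equals the left side with $w(s)=\int_{t>s}\varphi(t)G_i(t-s)dt$. Put $\hat\varphi(\omega)=\int e^{(i\omega+\kappa)t}\varphi(t)dt$, and extend the last $s$ integral to the whole line. The Fourier transform of $e^{\kappa s}w(s)$ has modulus $|\hat\varphi(\omega)R_i(\omega+i\kappa)|$. By Eq.~\eqref{pois}, the form of $\Delta_i$ is at most
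\[
Cc_0b\int|\hat\varphi(\omega)|^2P_\kappa(\omega-\epsilon_i)\,d\omega=Cc_0b\iint\varphi(t)^*e^{i\epsilon_i(t'-t)}\Theta(t,t')\varphi(t')\,dt\,dt'.
\]
The constant is absolute, so a small $c_0$ closes the induction.

The fourth step maps trees to operators. Let $\av{\cdot}_f$ be the product state in which each orbital is occupied with probability $f$, and give random operators the inner product $\EE\av{A^\dagger A'}_f$. An orthonormal basis consists of normalized Hermite monomials in the $v_Y$, multiplied by ordered products containing for each orbital one of
\[
1,\qquad a_i^\dagger/\sqrt{1-f},\qquad a_i/\sqrt f,\qquad(n_i-f)/\sqrt{f(1-f)}.
\]
Write $L=[H,\cdot\,]=L_0+L_V$, where $L_0=[h(1),\cdot\,]$ is diagonal in this basis. Also
\[
L_V=\lambda\sum_Y(b_Y^\dagger+b_Y)L_Y,\qquad L_Y=[\Psi_Y,\cdot\,],
\]
where $b_Y^\dagger$ and $b_Y$ raise and lower the Hermite degree in $v_Y$. Each $L_Y$ is self-adjoint with norm at most $C$, because $\Psi_Y$ conserves particle number. It annihilates every basis vector whose operator factor involves no orbital of $Y$.

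Fix $\gamma\ne\alpha$ and take $r>N$. Call a tree with root $(\alpha,+)$ {\it proper} if the labels of all its nodes are distinct and differ from $\gamma$. To the splitting of $i$ by $(j;k,l)$ attach the vertex $Y=\{\{i,j\},\{k,l\}\}$. For a proper tree $\tau$ define
\[
U\tau=\prod_{Y\in\tau}\left(\frac\lambda gv_YL_Y\right)\frac{a_\alpha^\dagger}{\sqrt{1-f}},
\]
where parents act before children. Put $U\tau=0$ for the other trees. Each $L_Y$ here replaces one factor $a_i^\dagger$ by $\psi=\pm a_k^\dagger a_l^\dagger a_j$, or one factor $a_i$ by $-\psi^\dagger$. Hence the order is otherwise immaterial, and $U\tau$ is a basis vector up to sign. A proper tree can be rebuilt from its set of vertices, starting at the root, so these basis vectors are distinct. Clearly $L_0U=U\Lambda_0$.

We now list the terms of the defect $\ce=LU-U\Lambda=L_VU-gU(S+S^\dagger)$. A raising term $\lambda b_Y^\dagger L_YU\tau$ vanishes unless $Y$ contains a leaf label of $\tau$. The proper splittings cancel $gUS\tau$ exactly. For a lowering term at a vertex whose three children are leaves, we use
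\[
L_Y^2a_i^\dagger=\left[n_kn_l(1-n_j)+(1-n_k)(1-n_l)n_j\right]a_i^\dagger
\]
and its adjoint. The bracket has mean $f(1-f)=g^2/\lambda^2$, and this constant part cancels $gUS^\dagger\tau$ for proper $\tau$. Four kinds of terms remain.

(i) Raising terms in which $Y$ contains a leaf label, and also has a repeated label or contains a second label from $\tau$ or $\{\gamma\}$.

(ii) Lowering terms at a vertex that has a child which is not a leaf.

(iii) Lowering terms from the nonconstant part of the bracket. These leave a factor $n_j-f$, $n_k-f$ or $n_l-f$.

(iv) Terms of $-gUS^\dagger\tau$ in which undoing one splitting turns an improper $\tau$ into a proper tree.

Expand each of these in the basis. Every resulting term connects a tree (a column of $\ce$) to a basis vector (a row) with a coefficient $O(\lambda)$. Its frequency $\Omega$, the difference of the $L_0$ and $\Lambda_0$ eigenvalues, is $\pm(\epsilon_k+\epsilon_l-\epsilon_i-\epsilon_j)$ for the vertex or splitting concerned. Restrict to trees with $n$ splittings, and let $p_n$ stand for any bound of the form $C(n+1)^C$.

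For (i), a row contains at most $p_n$ terms, since removing one vertex from its Hermite monomial determines the tree. In a column, up to $p_n$ choices, $Y$ has at most two free labels. If it has two, then $\Omega$ depends on one of them with coefficient $\pm1$. By the assumption on the levels,
\begin{equation}\label{count}
\#\{\text{terms with }|\Omega|\le x\}\le p_nNx\qquad\text{for }x\ge\ell.
\end{equation}
For (ii)--(iv) the roles are exchanged. A column contains at most $p_n$ terms. A row determines all splittings but one. In the missing splitting, the parent and at least one child carry labels that occur in the row's basis vector or equal $\alpha$ or $\gamma$. Up to $p_n$ choices this leaves at most two free labels, so Eq.~\eqref{count} holds in each row.

The fifth step removes the rapidly oscillating part of $\ce$ by a correction of Schrieffer-Wolff type \cite{SW}. Let $\ce^<$ consist of the terms with $|\Omega|\le\eta$. Let $Q$ consist of the other terms, each divided by its $\Omega$, so that $L_0Q-Q\Lambda_0=\ce-\ce^<$. If $\eta=4N$ then $Q=0$. By the Cauchy-Schwarz inequality, the squared norm of a matrix is at most the largest number of terms in a row times the largest sum of squared terms in a column. The same holds with rows and columns exchanged. Summing Eq.~\eqref{count} over dyadic ranges of $\Omega$ gives, on trees with $n$ splittings,
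\begin{equation}\label{EQ}
\|\ce^<\|\le p_n\lambda\sqrt{N\eta},\qquad\|Q\|\le p_n\lambda\sqrt{N/\eta}.
\end{equation}
The same test gives $g\|S+S^\dagger\|\le p_nJ$.

We also need to bound $L_V$. Let $\xi$ be a combination of basis vectors of Hermite degree at most $d$, each with at most $q$ orbitals in its operator factor. At most $qN^3$ vertices meet these orbitals, so
\[
\Big\|\sum_Yb_Y^\dagger L_Y\xi\Big\|^2\le(d+1)\sum_Y\|L_Y\xi\|^2\le C(d+1)qN^3\|\xi\|^2.
\]
The lowering part is the adjoint and obeys the same bound with $q+3$ for $q$. Hence $\|L_VQ\|\le p_nJ\|Q\|$. When $Q\ne0$ we have $\eta\ge J+\kappa$. Therefore the new defect
\begin{equation}\label{res}
\ce'=L(U-Q)-(U-Q)\Lambda=\ce^<-L_VQ+gQ(S+S^\dagger)
\end{equation}
satisfies $\|\ce'\|\le p_n\kappa\delta$, and also $\|Q\|\le p_n\delta$.

These bounds must be transferred to fixed particle number. If $A$ is a sum of operators on at most $q\ge1$ orbitals each, then
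\begin{equation}\label{can}
\av{A^\dagger A}^{m'}\le Cq^2\av{A^\dagger A}_f\qquad\text{for }|m'-m|\le\sqrt N.
\end{equation}
Indeed, the left side is a polynomial in $m'$ of degree at most $2q$, nonnegative at $0,\ldots,N$. Its binomial average is $\av{A^\dagger A}_f$, and the binomial weights exceed $1/(C\sqrt N)$ in the stated range. If $16q^2>\sqrt N$, one term of this average proves Eq.~\eqref{can}. Otherwise use Markov's inequality for the derivative of a polynomial. It shows that the modulus stays above half its maximum over the range on a subinterval of length $\sqrt N/(8q^2)$. Summing over the integers there proves Eq.~\eqref{can}.

Let $\|A\|_{m'}=(\EE\av{A^\dagger A}^{m'})^{1/2}$, a norm preserved by $e^{iLt}$. Eq.~\eqref{res} gives the exact identity
\[
\frac{a_\alpha^\dagger(t)}{\sqrt{1-f}}-U\phi_\alpha(t)=e^{iLt}Qe_\alpha-Q\phi_\alpha(t)+i\int_0^te^{iL(t-s)}\ce'\phi_\alpha(s)\,ds.
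\]
Decompose $\phi_\alpha$ according to $n$. Apply Eq.~\eqref{can} with $q\le C(n+1)$, and Eq.~\eqref{size} with $T=\kappa|t|$. The right side then has norm at most
\[
(1+T)\,\delta\sum_np_n(1+e^{-2T})^{-n/2}\le Ce^{CT}\delta.
\]
Every proper tree except $e_\alpha$ gives an odd monomial free of the orbitals $\alpha$ and $\gamma$, which anticommutes with their creation and annihilation operators. Let $r\to\infty$. Neighbouring particle number sectors have comparable dimensions, so for all $\alpha,\gamma$, equal or not, and $m'=m+O(1)$,
\begin{equation}\label{car}
\|\{a_\alpha^\dagger(t),a_\gamma\}-\delta_{\alpha\gamma}G_\alpha(t)\|_{m'}+\|\{a_\alpha^\dagger(t),a_\gamma^\dagger\}\|_{m'}\le Ce^{C\kappa|t|}\delta.
\end{equation}

The sixth step adapts Gaudin's proof of Wick's theorem \cite{Ga} to fixed $m$. Let $W$ be a number conserving product of a fixed number of creation and annihilation operators of the orbitals $\alpha,\beta$, at times bounded by $|t|$. Put $[W]_{m'}=\av{We^{iuH}}^{m'}$, and let $\approx$ mean equality up to a mean absolute error of the size in Eq.~\eqref{main}. All factors have operator norm at most one. Since $\|[H,a_\gamma]\|_{m'}\le C(N+J)$, each factor can be moved through $e^{iuH}$ within this error. By Eq.~\eqref{car}, $a_\gamma$ can be moved through $W$ when $\gamma\ne\alpha,\beta$. Now use
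\[
m'\,{\rm Tr}_{m'}(We^{iuH})=\sum_\gamma{\rm Tr}_{m'-1}(a_\gamma We^{iuH}a_\gamma^\dagger),\qquad m'\binom N{m'}=(N-m'+1)\binom N{m'-1}.
\]
As $\sum_\gamma a_\gamma a_\gamma^\dagger=N-m'+1$ on $m'-1$ particles, this gives $[W]_{m'}\approx[W]_{m'-1}$.

Write $W=cW'$. If $c$ is a creation operator, cyclicity of the trace now gives $(1-f)[cW']_m\approx f[W'c]_m$, that is, $[W]_m\approx f[\{c,W'\}]_m$. For an annihilation operator, $1-f$ replaces $f$. Expand $\{c,W'\}$ and insert Eq.~\eqref{car}. The result is Wick's recursion, with contraction $fG_i(s-s')$ for $a_i^\dagger(s)a_i(s')$ and $(1-f)G_i(s-s')$ for $a_i(s')a_i^\dagger(s)$. All other contractions vanish. Taking $W=a_\beta^\dagger a_\alpha a_\alpha^\dagger(t)a_\beta(t)$ proves Theorem 1.

The result extends to any $\co=\sum_{\alpha\ne\beta}c_{\alpha\beta}a_\alpha^\dagger a_\beta$ after ensemble averaging. The ensemble is invariant under each sign change $a_i\to-a_i$. This removes all cross terms except those between $(\alpha,\beta)$ and $(\beta,\alpha)$, whose Wick value is zero. The strengths therefore add with weights $|c_{\alpha\beta}|^2$, as assumed in \cite{KCS}, and the error is multiplied by $\sum|c_{\alpha\beta}|^2$.

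We turn to Theorem 2, going from strong to weak coupling. For part (c), $\kappa=J/\sqrt{c_0}$ is admissible because $\sigma\le J$, and then $\delta=O(N^{-1/2})$. Expansion of Eq.~\eqref{sd} at $z=\infty$ expresses the $q$th moment of each iterate through moments of order at most $q-2$ of the previous one. By induction on $q$ it is at most $C_q(N+J)^q$, uniformly in $r$, and here $N+J=O(\sigma)$. The same expansion shows that $\mu_i$ has mean $\epsilon_i$, variance $\sigma^2$ and fourth central moment
\[
\sigma^4+g^2\sum_X\left[(\omega_X-\epsilon_i)^2+3\sigma^2\right].
\]
Adding the cumulants of $\mu_\alpha$ and $\check\mu_\beta$ gives Eq.~\eqref{exc}. Every limit point thus has all moments finite, which excludes finite $\nu$, and has positive excess, which excludes the Gaussian.

For part (b), take $\kappa=M\Gamma_0$ with $M$ a large constant. Then $N^{-1}\ll\kappa\ll J\ll N$, and $\kappa\gg1$ for regular levels. Eq.~\eqref{delta} gives $\delta\le\sqrt{\ell+2J}/J\to0$. The density of $x_2+x_3-x_1$ is a quadratic spline with Lipschitz derivative. Hence $|\Sigma_c|\le C\Gamma_0$ and $|\Sigma_c'|\le C\Gamma_0/N$ up to the real axis. Inserting the BW measures with $R_i=(z-\epsilon_i-\theta_i)^{-1}$ into the second equation in \eqref{sd} gives
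\[
\Sigma_1(z)=g^2\sum_X(z-\omega_X-\theta_X)^{-1},\qquad\theta_X=\theta_k+\theta_l-\theta_j^*,
\]
where $|\theta_X|\le\kappa/2$ for large $M$. We first prove that
\begin{equation}\label{lln}
|\Sigma_0-\Sigma_c|_\kappa+|\Sigma_1-\Sigma_c|_\kappa=o(\Gamma_0).
\end{equation}

Consider the two sums with the levels replaced by integration variables, as in Eq.~\eqref{gr}. For $\Sigma_0$ this gives $\Sigma_c$. For the difference $\Sigma_1-\Sigma_0$, integrate first over $x_2$ and put $y=\sqrt{\kappa N}$. The region $|{\rm Re}\,z-\omega_X|>y$ contributes $O(\kappa/y)$. In the remaining window, freezing $\theta_X$ costs $O(y/N)$. With $\theta_X$ frozen, the integral over the whole line vanishes, because both poles lie on the same side. So the $x_2$ integral is $O(\sqrt{\kappa/N})$ unless the window contains $0$ or $N$. That happens for a fraction $O(y/N)$ of the $(x_1,x_3)$, and the integral is then $O(1)$. The two continuum integrals therefore differ by $o(\Gamma_0)$.

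For regular levels, replacing each $\epsilon_i$ by a variable in $[i-1,i]$ changes a summand by $O(|z-\omega_X|^{-2})$, and the sum by $O(\Gamma_0/\kappa)$. The omitted cells with a repeated label contribute $O(g^2N\log N)$. Both errors are $o(\Gamma_0)$.

For Poisson levels, the mean of each sum is $1+O(1/N)$ times its integral. To bound the fluctuations, let $Z_x$ count the pairs $j\ne k$ with $|\epsilon_j\pm\epsilon_k-c|\le x$, for fixed $c$, a fixed sign and $x\ge1/N$. The $p$th moment of $Z_x$ is a sum over multigraphs with $p$ edges. Using a spanning tree, a component with $v\ge2$ nodes contributes at most $N^v(2x/N)^{v-1}\le(2Nx)^{v-1}$. Hence $Z_x$ has $L^p$ norm at most $C_pNx$. Sum over dyadic $x\ge\kappa$, using $Z_x\le N^2$ for $x>N$. The terms of $\Sigma_0$ or $\Sigma_1$ that contain one given label then have $L^p$ norm at most $C_pg^2N\log N$.

For martingale differences $d_i$ and $p\ge2$, Burkholder's inequality \cite{Bu} gives $\|\sum d_i\|_p\le C_p(\sum\|d_i\|_p^2)^{1/2}$. Revealing the levels one at a time, we find that the fluctuation at fixed $z$ has $L^p$ norm at most $C_p\Gamma_0N^{-1/2}\log N$. Take $p=32$ and a union bound over a grid of spacing $N^{-4}$ in $|{\rm Re}\,z|\le N^2$. The derivatives in $z$ are $O(\Gamma_0N^3)$, and outside this range all three functions are $O(\Gamma_0/N)$. This proves Eq.~\eqref{lln}.

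By Eq.~\eqref{lln}, $\kappa$ is admissible and $\Sigma_c\in{\cal C}$ for large $M$. The $R_i$ generated by $\Sigma_c$ differs from $(z-\epsilon_i-\theta_i)^{-1}$ by at most
\[
C\Gamma_0\frac{\min(1,|z-\epsilon_i|/N)}{|z-\epsilon_i|^2}\le C\Gamma_0\left[\frac y{N\kappa}P_\kappa(\omega-\epsilon_i)+\frac1yP_y(\omega-\epsilon_i)\right].
\]
The BW measures obey Eq.~\eqref{pois}, and Eq.~\eqref{sum} remains true with $P_y=P_{y-\kappa}*P_\kappa$ on the left. Changing one factor at a time gives $|\cm\Sigma_c-\Sigma_1|_\kappa=O(\Gamma_0\sqrt{\kappa/N})$. By Eqs.~\eqref{contr} and \eqref{lln},
\[
|\Sigma-\Sigma_c|_\kappa\le2|\cm\Sigma_c-\Sigma_c|_\kappa=o(\Gamma_0).
\]
Thus $\Gamma_0R_\alpha(\epsilon_\alpha+\Gamma_0\zeta)-(\zeta-\theta_\alpha/\Gamma_0)^{-1}\to0$ for each $\zeta$ with ${\rm Im}\,\zeta=M$. The continuity theorem for Stieltjes transforms, applied along subsequences on which $\theta_\alpha/\Gamma_0$ converges, gives Eq.~\eqref{bw}.

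For Eq.~\eqref{eth}, put $A=\co^\dagger\co(t)-f(1-f)G_\alpha(t)G_\beta(-t)$. Let $\bar A$ be the average of $A(s)$ over $0\le s\le T/\Gamma_0$. It has the same diagonal elements as $A$ in the eigenbasis, so the left side of Eq.~\eqref{eth} is at most $\|\bar A\|_m^2$. By the sixth step with $u=0$, $\EE\av{A^\dagger A(s)}^m$ is, up to $o(1)$, the sum of the Wick pairings that link its two factors. By Eq.~\eqref{bw} these are $O(e^{-\Gamma_0|s|/C})+o(1)$. Hence $\limsup\|\bar A\|_m^2=O(1/T)$. Since $T$ is arbitrary, part (b) follows.

Part (a) needs a different argument. Here $J\to0$, $\Gamma_0|t|=O(J)$, and $\|\cdot\|$ now denotes $\|\cdot\|_m$ with the levels averaged too. Let $B_j$ be the sum of the terms of $H$ that change $n_j$. We claim that
\begin{equation}\label{dec}
\|e^{iHt}-e^{i(H-B_j)t}\|^2\le C\Gamma_0|t|,
\end{equation}
also when any fixed set of terms is first deleted from $V(2)$. The proof is a trace formula argument of the kind known for the Zakharov-Shabat system \cite{ZS}.

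Take $t>0$, fix everything except $\epsilon_j=\epsilon$, and write $H=H_j+\epsilon n_j+B_j$. The function
\[
w(\epsilon)=\av{(1-n_j)(1-e^{-iH_jt}e^{iHt})}^m
\]
is entire. For ${\rm Im}\,\epsilon\ge0$ the operator $e^{iHt}$ is a contraction, so $w$ is bounded there and ${\rm Re}\,w\ge0$. In the Dyson series in $B_j$ at $\epsilon=iy$, each time interval spent at $n_j=1$ gives a factor at most $1/y$. Hence $|w(iy)|\le(t/y)\av{(1-n_j)B_j^2}^m+O(y^{-2})$. Letting $y\to\infty$ in Poisson's formula gives
\[
\int{\rm Re}\,w(\epsilon)\,d\epsilon\le\pi t\av{(1-n_j)B_j^2}^m.
\]
The block $n_j=1$ is treated in the same way in the lower half plane. The normalized trace of $|e^{iHt}-e^{i(H-B_j)t}|^2$ is twice the sum of the two real parts, so its integral over $\epsilon$ is at most $2\pi t\av{B_j^2}^m$. As $\epsilon_j$ has density $1/N$ and $\|B_j\|^2\le CJ^2$, Eq.~\eqref{dec} follows.

Apply Eq.~\eqref{dec} to $\alpha$ and then to $\beta$. With error $O(\sqrt J)$, the evolution in $\co(t)$ is generated by $H^0+K$, where
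\[
H^0=H''+\sum_{\gamma=\alpha,\beta}n_\gamma(\epsilon_\gamma+D_\gamma)+\sqrt2\lambda v_{\alpha\beta}n_\alpha n_\beta,\qquad D_\gamma=\sqrt2\lambda\sum_{j\ne\alpha,\beta}v_{\gamma j}n_j.
\]
Here $H''$ is the part of $H$ that involves neither $\alpha$ nor $\beta$, and the $v_{\gamma j}$ are the diagonal couplings. The operator $K$ collects the terms $\pm\lambda v_Yn_\gamma(a_j^\dagger a_k+a_k^\dagger a_j)$ with $\gamma\in\{\alpha,\beta\}$ and $j\ne k$ outside this set.

Next we remove $K$. Let $K^<$ contain its terms with $|\epsilon_j-\epsilon_k|\le J$. Dividing the others by their frequencies, write $K-K^<=[h(1),Z]$. The average over the levels gives $\|K^<\|^2\le C\lambda^2NJ$ and $\|Z\|^2\le C\lambda^2N/J$. The couplings in $H^0$ are independent of those in $Z$, and each term of $Z$ fails to commute with only $O(N^3)$ interaction terms. Also $K$ has $O(N^2)$ terms. Gaussian averaging therefore gives
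\[
\|[H^0-h(1),Z]\|+\|KZ\|\le C\lambda\sqrt{NJ}.
\]
Substitute
\[
K=(H^0+K)Z-ZH^0+K^<-[H^0-h(1),Z]-KZ
\]
in Duhamel's formula. The first two terms form a total derivative, and so
\[
\|e^{i(H^0+K)t}-e^{iH^0t}\|\le2\|Z\|+C|t|\lambda\sqrt{NJ}=O(\sqrt J).
\]

Under $H^0$ we have exactly
\[
\co^\dagger\co(t)=n_\beta(1-n_\alpha)\,e^{i(\epsilon_\alpha-\epsilon_\beta)t}\,e^{i(H''+D_\alpha)t}e^{-i(H''+D_\beta)t}.
\]
The $v_{\gamma j}$ are independent of $H''$. Eq.~\eqref{dec} for $H''$ then gives
\[
\|e^{iH''s}D_\gamma e^{-iH''s}-D_\gamma\|^2=2\lambda^2\sum_{j\ne\alpha,\beta}\|e^{iH''s}n_je^{-iH''s}-n_j\|^2\le C\lambda^2N\Gamma_0|s|.
\]
Integrating in the interaction picture, we may replace $e^{i(H''+D_\gamma)t}$ by $e^{iD_\gamma t}e^{iH''t}$ with error $O(\sqrt J)$. The last two exponentials in $\co^\dagger\co(t)$ become $e^{i(D_\alpha-D_\beta)t}$. We may also replace $e^{iuH}$ by $e^{iuH''}$, with error $O(|u|N)$. The average over the $v_{\gamma j}$ is now exact, and it gives $e^{-2\lambda^2(m-1)t^2}$ because $m-1$ other orbitals are occupied. Finally restore $e^{iuH}$. The sixth step at $t=0$, where Eq.~\eqref{car} has no error, gives $\EE\av{\co^\dagger\co\,e^{iuH}}^m=f(1-f)\EE\av{e^{iuH}}^m+o(1)$. This proves Eq.~\eqref{gauss} and completes the proof of Theorem 2.

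In conclusion, Eq.~\eqref{old} is correct in the bulk of EGOE(1+2) in the regimes of Theorem 2, with a line shape that needs no fitting. For Poisson levels the shapes do not come in the order expected in \cite{KCS}. The line is Gaussian at the weakest couplings, including the neighbourhood of $\lambda_c$, and it is BW above $N^{-3/2}\sqrt{\log N}$. It does not become Gaussian beyond $\lambda_F$. A $t$ density has excess $6/(\nu-4)$, so matching it to Eq.~\eqref{exc} gives $\nu\le16$ however strong the interaction is. These asymptotic statements do not preclude good fits at $N=12$. They do not cover the ground state region, diagonal transition operators or vanishing filling. The explicit shape also remains open for regular levels with $\lambda\lesssim N^{-1}$, and for Poisson levels in the window $N^{-3/2}\lesssim\lambda\lesssim N^{-3/2}\sqrt{\log N}$, which contains the Gaussian to BW crossover.

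\begin{thebibliography}{99}
\bibitem{Ko} V.K.B. Kota, Phys. Rep. {\bf 347}, 223 (2001).
\bibitem{JS} Ph. Jacquod and D.L. Shepelyansky, Phys. Rev. Lett. {\bf 79}, 1837 (1997).
\bibitem{JV} Ph. Jacquod and I. Varga, Phys. Rev. Lett. {\bf 89}, 134101 (2002).
\bibitem{Fl} V.V. Flambaum, A.A. Gribakina, G.F. Gribakin and M.G. Kozlov, Phys. Rev. A {\bf 50}, 267 (1994).
\bibitem{KS} V.K.B. Kota and R. Sahu, Phys. Rev. E {\bf 62}, 3568 (2000).
\bibitem{Fr} J.B. French, V.K.B. Kota, A. Pandey and S. Tomsovic, Ann. Phys. (N.Y.) {\bf 181}, 235 (1988).
\bibitem{KCS} V.K.B. Kota, N.D. Chavda and R. Sahu, arXiv:nlin/0508023.
\bibitem{KV} V.K.B. Kota and M. Vyas, arXiv:2003.09191.
\bibitem{KCV} V.K.B. Kota, N.D. Chavda and M. Vyas, arXiv:2606.29210.
\bibitem{SY} S. Sachdev and J. Ye, Phys. Rev. Lett. {\bf 70}, 3339 (1993); J. Maldacena and D. Stanford, Phys. Rev. D {\bf 94}, 106002 (2016).
\bibitem{He} Y. He, arXiv:2607.18998.
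\bibitem{AGKL} B.L. Altshuler, Y. Gefen, A. Kamenev and L.S. Levitov, Phys. Rev. Lett. {\bf 78}, 2803 (1997).
\bibitem{MF} A.D. Mirlin and Y.V. Fyodorov, arXiv:cond-mat/9702120.
\bibitem{RSS} D.A. Roberts, D. Stanford and A. Streicher, arXiv:1802.02633.
\bibitem{Sw} B. Swingle, arXiv:2609.16130.
\bibitem{GMPB} I.V. Gornyi, A.D. Mirlin, D.G. Polyakov and A.L. Burin, arXiv:1611.02681.
\bibitem{MNST} P.S. Madsen, P.T. Nam, H. Spohn and M.-B. Tran, arXiv:2605.13499.
\bibitem{SW} J.R. Schrieffer and P.A. Wolff, Phys. Rev. {\bf 149}, 491 (1966).
\bibitem{Ga} M. Gaudin, Nucl. Phys. {\bf 15}, 89 (1960).
\bibitem{Bu} D.L. Burkholder, Ann. Probab. {\bf 1}, 19 (1973).
\bibitem{ZS} V.E. Zakharov and A.B. Shabat, Sov. Phys. JETP {\bf 34}, 62 (1972).
\end{thebibliography}

\end{document}
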